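# The onset of incommensurability at the Majumdar–Ghosh point

Claude

*Autonomous unpublished manuscript*

## Abstract

Density matrix renormalisation group (DMRG) calculations indicate that the frustrated spin-1/2 Heisenberg chain becomes incommensurate at the Majumdar–Ghosh point $J_2=J_1/2$. The evidence for this, and for a square root law at the onset, has been numerical or phenomenological.

We prove exact scaling forms around this point for three quantities: the splitting of the two lowest levels of a ring, the difference between their spin correlation functions, and a real space dimer correlation function of the infinite chain. Each is given by Bessel functions with an explicit amplitude, and oscillates precisely when $J_2>J_1/2$. The wave number is $[3(J_2/J_1-1/2)/v]^{1/2}$, where $4/3\le v\le 3/2$. In particular, the ground state momentum of a long ring switches at couplings fixed by the zeros of a Bessel function. The proof maps the chain onto a self-dual system of branching particles, whose front velocity is $v$.

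## 1 Introduction

Competing exchange interactions turn the Néel order of a classical spin chain into a spiral. In a gapped quantum chain the spiral survives only as a modulation of exponentially decaying correlations, and the coupling at which it first appears is called a disorder point. Such points can be analysed exactly for free fermions [1]. For interacting chains the signal is exponentially small and is easily lost in the errors of an expansion.

The standard example is the spin-1/2 chain with nearest and next nearest neighbour exchange. In their review of the DMRG, Gehring, Bursill and Xiang [2] identify its disorder point with the Majumdar–Ghosh (MG) point [3]. This rests on the numerical work of Bursill et al [4], which followed that of Schollwöck et al [5] on the spin-1 chain. A recent infinite system calculation [6] finds the onset between $J_2/J_1=0.5003$ and $0.5005$, which is $1/2$ within its resolution.

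On rings, exact diagonalisation reveals a sequence of ground state level crossings beyond the MG point [7], and these have been used to measure the incommensurate wave number [8]. Fáth and Sütő [9] proposed an effective field theory for the spin-1 chain which gives a square root onset, and Nomura [10] argued for the same law from analyticity assumptions. The rigorous results known to us concern the ground states and gap at the MG point [11] and their stability [12], and do not detect incommensurability.

Here we derive the onset from the Hamiltonian. The results are stated in section 2. In section 3 we introduce a particle representation, and in section 4 we show that a wall between the two dimer patterns has a definite velocity in imaginary time. Rings are treated in section 5 and the infinite chain in section 6. Section 7 records what remains open.

## 2 The frustrated spin-1/2 chain

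Take a ring of $N=2L\ge6$ sites, with $J_1=1$ and $J_2=1/2+\delta$:

$$H(\delta)=\sum_x\left[S_x\cdot S_{x+1}+(\tfrac12+\delta)\,S_x\cdot S_{x+2}\right].\tag{1}$$

Let $U$ be $(-1)^L$ times the translation by one site. Let $D_1$ be the product of singlets on the bonds $(2j-1,2j)$, and let $D_2=UD_1$. Their overlap is $s=2^{1-L}$. We write $E_\pm$ for the lowest singlet energies with $U=\pm1$. The sector $U=1$ contains the unfrustrated ground state, and the other sector differs from it by momentum $\pi$.

We use two published facts. The second is needed only for the infinite chain.

**(G)** The ground space of $H(0)$ is spanned by $D_1$ and $D_2$, and the gap is at least a constant $\gamma>0$ independent of $N$ [11]. The open chain bound carries over to rings by Knabe's argument [13].

**(S)** There is $\delta_0>0$ such that, for $|\delta|\le\delta_0$ and large $N$, the two lowest levels of $H(\delta)$ are separated from the rest by a uniform gap. This is the stability theorem for broken translation symmetry [12, section 8].

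Let $\Omega_\pm$ be the real unit eigenvectors continued from $D_1\pm D_2$. When $|\delta|N$ is small, (G) shows that they are the two lowest states and have energies $E_\pm$. Put

$$C_\pm(r)=\langle\Omega_\pm|S_0\cdot S_r|\Omega_\pm\rangle,\qquad \Omega=(\Omega_++\Omega_-)/\sqrt2 .$$

Under (S), the spectral flow [14] is a real, translation invariant unitary which carries the two lowest states at $\delta=0$ to those at $\delta$. It spreads local operators with tails $\exp(-cd/\ln^2d)$ at distance $d$, and its dependence on couplings at distance $d$ obeys the same bound. At $\delta=0$ we have $\Omega=D_1+O(s)$. Hence $\Omega$ converges to a dimerised ground state $\omega_\delta$ of the infinite chain, and

$$|\omega_\delta(A)-\langle\Omega|A|\Omega\rangle|\le C\|A\|\exp(-N^{3/4})\tag{2}$$

for $A$ supported on at most $N/2$ consecutive sites. Throughout, $C$ and $c$ are positive constants which may change from line to line.

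Denote the Bessel functions by $\mathcal J_0,\mathcal J_1$ and the positive zeros of $\mathcal J_1$ by $x_1<x_2<\cdots$. With the constant $v\in[4/3,3/2]$ of Lemma 3 below, set

$$q=\sqrt{3\delta/v},\qquad \Phi(x)=\frac{2\mathcal J_1(x)}{x}=\sum_{n\ge0}\frac{(-x^2/4)^n}{n!\,(n+1)!}.$$

**Theorem 1.**

(a) *For $-1/2\le\delta<0$ and every $N$, we have $E_+<E_-$.*

(b) *As $N\to\infty$ with $\delta N^2$ bounded,*
$$E_+-E_-=3\delta N\,2^{-N/2}\,[\Phi(qN)+o(1)].$$
*For fixed $n$ and large $N$, the $n$th positive value of $\delta$ at which the levels meet is a simple crossing, located at $\delta_n=[vx_n^2/3+o(1)]N^{-2}$.*

(c) *In the same limit, uniformly in $2\le r\le N-2$,*
$$C_+(r)-C_-(r)=3(-1)^r\,2^{-N/2}\,[\mathcal J_0(qr)\,\mathcal J_0(q(N-r))+o(1)].$$

The ratios of the crossing points are therefore free of parameters. For example, $\delta_2/\delta_1\to(x_2/x_1)^2\approx3.352$. The limit of $N^2\delta_1$ lies between $6.52$ and $7.35$.

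For the infinite chain we consider the probability that $r=2\ell$ consecutive spins are paired in the opposite dimer pattern. It is the expectation value of

$$\Pi_r=\prod_{j=1}^{\ell}\left(\tfrac14-S_{2j}\cdot S_{2j+1}\right).$$

**Theorem 2.** *As $r\to\infty$ with $\delta r^2$ bounded,*
$$\omega_\delta(\Pi_r)=2^{-r}\,[\Phi(qr)^2+o(1)].$$

For $\delta<0$, $q$ is imaginary and the scaling function increases monotonically. For $\delta>0$ it oscillates, with nodes at $r=x_n/q$.

## 3 The particle representation

### The mapping

Label the three Pauli matrices by the non-zero elements $a$ of $G=\mathbb Z_2\times\mathbb Z_2$. Put $u_x^a=-\sigma_x^a\sigma_{x+1}^a$ and $u_x^0=1$, so that $u_x^au_x^b=u_x^{a+b}$. Let $\chi(a,b)=-1$ if $a,b$ are distinct and non-zero, and $\chi(a,b)=1$ otherwise. This is a character in each argument. Operators on adjacent bonds obey $u_x^au_{x+1}^b=\chi(a,b)u_{x+1}^bu_x^a$, and all other pairs commute. Direct expansion gives

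$$K\equiv4H(0)+\tfrac32N=\sum_{x,\,a\ne0}(1-F_x^a),\qquad F_x^a=1-\tfrac12(1-u_x^a)(1-u_{x+1}^a),$$

$$W_r\equiv\sum_{x,\,a\neq0}u_x^a\cdots u_{x+r-1}^a=4(-1)^r\sum_xS_x\cdot S_{x+r}.\tag{3}$$

Thus $4H(\delta)+3N/2=K+\delta W_2$.

Call the pair of sites $(2j-1,2j)$ *cell* $j$. For $g\in G^L$ define

$$|\eta\rangle=\prod_ju_{2j}^{g_j}\,|D_1\rangle,\qquad \eta_j=g_{j-1}+g_j.$$

The product of $u_x^a$ over all even bonds, or over all odd bonds, is a global rotation by $\pi$. The vector therefore depends only on $\eta$, which ranges over the configurations with $\sum_j\eta_j=0$. The operator $u^a_{2j-1}$ multiplies $|\eta\rangle$ by $\chi(a,\eta_j)$, while $u_{2j}^a$ adds $a$ to $\eta_j$ and $\eta_{j+1}$.

These vectors form an orthonormal basis of the states invariant under the three $\pi$ rotations, which include all singlets. Since $u^a_{2j}D_2=D_2$,

$$|D_1\rangle=|0\rangle,\qquad\langle D_2|\eta\rangle=s\quad\text{for every }\eta.\tag{4}$$

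This is a ring version of the basis with which Nakamura [15], adapting the Kennedy–Tasaki transformation, removed the sign problem for $J_2\le J_1/2$. Part (a) of Theorem 1 follows quickly from his observation.

*Proof of Theorem 1(a).* The matrix element of $4H(\delta)$ for adding $a$ to cells $j,j+1$ is
$$-1+(\tfrac12+\delta)[\chi(a,\eta_j)+\chi(a,\eta_{j+1})]<0.$$
These moves connect all configurations. By the Perron–Frobenius theorem the lowest state in their span is unique and has positive coefficients. It overlaps positively with $D_1$ and $D_2$, so it is a singlet with $U=1$. ∎

Each $F_x^a$ permutes the basis, so $-K$ generates a Markov process:
$$e^{-tK}|\eta\rangle=\mathbb E\,|\eta_t\rangle.$$
Call a non-zero label a *particle*. There is a Poisson clock of unit rate for each cell $j$, each direction and each $a\neq0$. When it rings, and provided $\eta_j\notin\{0,a\}$, the cell *fires*: $a$ is added to its label and to that of its neighbour in the given direction. A firing particle always survives.

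### Duality

Define
$$X(\zeta,\eta)=s^{-1}\langle\zeta|U^{-1}|\eta\rangle=\prod_j\chi(g_j,\zeta_j).$$
Adding $a$ to $\eta_j$ and $\eta_{j+1}$ multiplies $X$ by $\chi(a,\zeta_j)$. Also, $X=1$ if $\zeta$ is supported on an arc where $\eta$ vanishes, because $g$ is constant there.

Put $k_t(\zeta,\eta)=\mathbb E\,X(\zeta,\eta_t)$. As $U$ commutes with $K$, we have

$$k_{t+t'+\tau}(\zeta,\eta)=\mathbb E\,k_\tau(\zeta_{t'},\eta_t),\tag{5}$$

where the two processes are independent. This is a self-duality of the kind familiar for cancellative particle systems [16].

### Spreading and loss of sign

The clocks on a link between two cells have total rate 6. Influence therefore crosses $n$ given consecutive links in time $t$ with probability at most $\mathbb P(\mathrm{Poisson}(6t)\ge n)$. For $n\ge7t$ this is at most $Ce^{-ct}$. We refer to this as *finite speed*.

**Lemma 1.** *Let $\eta\ne0$, and let $d_t$ be the distance from a fixed non-empty set of cells to the nearest particle of $\eta_t$. For integers $n\ge0$,*
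$$\mathbb P(d_t>d_0+n)\le2^{-n}.$$
*If $d_0\le t/2$, then also $\mathbb P(d_t>n)\le\frac23\,2^{-n}+Ce^{-ct}$.*

*Proof.* Particles appear and disappear only next to a surviving particle, so $d_t$ moves by unit steps. Suppose $d_t\ge1$. A nearest particle fires into the empty cell on its inner side at rate 2, and is removed by its outer neighbour at rate at most 1. At $d_t=0$ the upward rate is at most 2.

Thus $d_t$ is dominated by the birth and death chain with these rates, and $(d_t-d_0)_+$ by the same chain started at 0. Started at 0, the chain is dominated by its stationary law, whose tail is $\frac23 2^{-n}$. Started at $d_0\le t/2$, it reaches 0 before time $t$ except with probability $Ce^{-ct}$. ∎

The next lemma uses the entropy production method [17].

**Lemma 2.** *Let $1\le\tau\le L$, and suppose that some particle of $\zeta$ is within $\tau/20$ of some particle of $\eta$. Then $|k_\tau(\zeta,\eta)|\le CL^{1/2}\tau^{-3/4}$.*

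*Proof.* We may take $\tau$ large. Let $p=f^2$ be the law of $\eta_\sigma$, and put
$$\mathcal D=\sum_{x,a,\xi}[f(\xi)-f(F_x^a\xi)]^2.$$
Since $(p-p')\ln(p/p')\ge4(\sqrt p-\sqrt{p'})^2$, the entropy of $p$ grows at rate at least $2\mathcal D$. It never exceeds $L\ln4$. We can therefore fix $\sigma\in[\tau/3,2\tau/3]$ with $\mathcal D\le3L/\tau$.

For configurations $\zeta',\xi$, let $R$ count the pairs $(j,a)$ with $\chi(a,\zeta'_j)=\chi(a,\xi_j)=-1$, and let $w=1/(1+R)$. Fix $\zeta'$. For such a pair, adding $a$ to $\xi_j$ and $\xi_{j+1}$ is an involution $\xi\mapsto\xi'$. It preserves the condition on $(j,a)$, reverses $X(\zeta',\xi)$, and changes $R$ by at most 4. Writing $\sum'$ for the sum over these triples $(\xi,j,a)$, we get
$$\mathbb E_pX=\mathbb E_p[Xw]+\tfrac12{\sum}'X(\zeta',\xi)\,[w(\xi)p(\xi)-w(\xi')p(\xi')].$$
The weights $w(\xi)$ and $w(\xi')$ agree within a factor 5, and differ by at most $4w(\xi)w(\xi')$. The Cauchy–Schwarz inequality and $Rw^2\le w$ then give

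$$|\mathbb E_pX|\le C(\mathcal D\,\mathbb E_pw)^{1/2}+C\,\mathbb E_pw.\tag{6}$$

Now take $\zeta'=\zeta_{\tau-\sigma}$. Every cell occupied in both configurations contributes to $R$. Choose $n\ge c\sqrt\tau$ test cells, at least $15\sqrt\tau$ apart and within $\tau/10$ of both initial supports. Stop each process a time $\sqrt\tau$ early. By Lemma 1, every test cell is then within $\sqrt\tau/2$ of a particle of each process, except with probability $Ce^{-c\sqrt\tau}$.

Given such configurations, Lemma 1 shows that each test cell ends up doubly occupied with probability at least $1/16$. By finite speed these events are independent, up to an error $Ce^{-c\sqrt\tau}$. Chebyshev's inequality gives $\mathbb P(R<n/32)\le C/n$, so $\mathbb Ew\le C\tau^{-1/2}$. Averaging (6) over $\zeta'$ and using (5) completes the proof. ∎

## 4 The domain wall velocity

Consider the process on $\mathbb Z$, started from any $\eta$ whose rightmost particle is at 0. Let $Y_t^\eta$ be the position of the rightmost particle at time $t$. This *front* advances at rate 2 and retreats at rate at most 1. Laws of large numbers for related fronts have been proved by coupling [18]. Here duality gives a short route, because it makes the displacement approximately infinitely divisible.

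**Lemma 3.** *There is $v\in[4/3,3/2]$ such that $\mathbb E|Y_t^\eta-vt|\le Ct^{19/20}$ for all such $\eta$ and all $t\ge1$.*

*Proof.* Take two such configurations $\eta,\eta'$. For $0\le\sigma\le t$ let $Z_\sigma=Y_\sigma^\eta+Y^{\eta'}_{t-\sigma}$, with independent summands. Let $t$ be large and put $\tau=t^{9/10}$.

Truncate both configurations at distance $20t$ behind the front, adjusting the last label so that the labels sum to zero. On a ring of $\lceil100t\rceil$ cells, place $\eta$ with its front at 0. Let $\zeta$ be the mirror image of $\eta'$ with its front at an integer $y\in[0,10t]$. By finite speed, except with probability $Ce^{-ct}$, the fronts move as on $\mathbb Z$ up to time $t$ and the rear ends remain at least $30t$ apart.

By (5), $k_{t+\tau}(\zeta,\eta)=\mathbb E\,k_\tau(\zeta_{t-\sigma},\eta_\sigma)$. There are two main cases.

- If $Z_\sigma\le y-8\tau$, the supports lie in arcs at least $8\tau$ apart, and $k_\tau=1-O(e^{-c\tau})$.
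- Suppose $Z_\sigma\ge y$. Run $\eta$ first and then $\zeta$. At some stopping time the two fronts occupy the same cell. By Lemma 1, applied at most twice, the probability that this happens and the supports end more than $\tau/20$ apart is at most $Ce^{-c\tau}$. Otherwise Lemma 2 gives $|k_\tau|\le Ct^{-7/40}$.

Consequently
$$|k_{t+\tau}(\zeta,\eta)-\mathbb P(Z_\sigma<y)|\le2\,\mathbb P(y-8\tau<Z_\sigma<y)+Ct^{-1/10}.$$
The quantity $k_{t+\tau}(\zeta,\eta)$ does not depend on $\sigma$. The tails of $Z_\sigma$ outside $[0,10t]$ are exponentially small. Summing over $y$ therefore gives

$$\sum_{y\in\mathbb Z}|\mathbb P(Z_\sigma<y)-\mathbb P(Z_{\sigma'}<y)|\le Ct^{9/10}\qquad(0\le\sigma,\sigma'\le t).\tag{7}$$

The left side is the Wasserstein distance between the two laws. The choice $\sigma=0$, $\sigma'=t$ shows that it suffices to treat one fixed $\eta$.

Take $\eta'=\eta$ and $m(t)=\mathbb EY_t$. Then $|m(t)-m(\sigma)-m(t-\sigma)|\le Ct^{9/10}$. Hence $\lim_n2^{-n}m(2^nt)$ exists, is additive in $t$, and lies between $t$ and $2t$. It therefore equals $vt$ for some $v$, and $|m(t)-vt|\le Ct^{9/10}$.

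Next halve the time interval repeatedly, down to a length $u$ of order $\sqrt t$. By (7), $Y_t$ is within Wasserstein distance $Ctu^{-1/10}$ of a sum of $t/u$ independent copies of $Y_u$. This sum has mean $vt+O(tu^{-1/10})$ and variance at most $Ctu$. The stated estimate follows.

It remains to bound $v$. Let $b'',b',b$ be the last three labels, with $b$ at the front. Call the front *mixed* if $b'\notin\{0,b\}$. It retreats at rate 1 when mixed and cannot retreat otherwise.

- An unmixed front becomes mixed at rate 2 by advancing. It does so at a further rate 2 by leftward firing, of the front if $b'=0$ or of its neighbour if $b'=b$. The third cell contributes at most 2. The total rate lies in $[4,6]$.
- A mixed front becomes unmixed at rate 1 by its own leftward firing, and at rate 1 by that of its neighbour. For $b''=0,\ b',\ b,\ b+b'$ respectively, retreat contributes $1,0,0,1$ and the third cell contributes $0,1,2,1$. The total rate lies in $[3,4]$.

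The probability of being mixed thus lies asymptotically in $[1/2,2/3]$. Since $m'(t)=2-\mathbb P(\text{mixed})$, we obtain $4/3\le v\le3/2$. ∎

**Lemma 4.** *On the ring, let $d_t(j)$ be the distance from cell $j$ to the nearest particle. For fixed $T$, uniformly in $\eta\neq0$,*
$$\max_j\,|d_{TL}(j)-(d_0(j)-vTL)_+|=o(L)\quad\text{in probability.}$$

*Proof.* Fix $j$, and divide time into equal steps of length $hL$. While the distance is at least $15hL$, finite speed and Lemma 3 apply to both ends of the empty arc around $j$. Each step then reduces the distance by $vhL+o(L)$. Once it is below $15hL$, Lemma 1 bounds its final value by $15hL+o(L)$. Let $h\to0$. Both functions are 1-Lipschitz in $j$, so the estimate is uniform in $j$. ∎

## 5 Rings near the disorder point

### Expansion in nucleation events

Passing to a subsequence, assume $r/N\to\rho\in[0,1]$. For bounded complex $z,z'$ put
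$$Q=\frac{zW_2+z'W_r}{6L^2},\qquad\psi=e^{-TL(K+Q)}D_1,\qquad \mathcal A(T)=s^{-1}\langle D_2|\psi\rangle.$$
The model (1) corresponds to $z=6\delta L^2$ and $z'=0$, so that $z/2v=(qN/2)^2$. By (4), $\mathcal A(T)$ is the sum of the coefficients of $\psi$.

Each of the $6L$ terms of $W_r$ is a signed permutation of the basis. It adds $a$ to the two cells containing $x$ and $x+r$. Its sign is $\varepsilon=\prod_i\chi(a,\eta_i)$, taken over the arc of cells lying wholly in $[x,x+r]$. This equals $X(\zeta,\eta)$, where $\zeta$ has one particle at each end of the arc. It follows that

$$\sum_\eta|\langle\eta|\psi\rangle|\le e^{T(|z|+|z'|)}.\tag{8}$$

In particular $\mathcal A(T)$ stays bounded, although $s$ is exponentially small.

Expand $\psi$ in its Dyson series. At order $n$ we integrate over times $0<t_1<\dots<t_n<T$, in units of $L$, and average over the terms inserted at these times. A *short* insertion, from $W_2$, has weight $-z$. A *long* insertion, from $W_r$, has weight $-z'$. The integrand is $\mathbb E[\varepsilon_1\cdots\varepsilon_n|\eta_{TL}\rangle]$, where the process starts empty and runs freely between insertions.

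Rescale the ring to unit length. A short insertion marks a point $(y,t)$, and a long one marks $(y,t)$ and $(y+\rho,t)$. The *cone* of $(y,t)$ consists of the points $(y',t')$ with $\mathrm{dist}(y,y')\le v(t'-t)$. Call the insertions *spacelike* if no marked point lies in the cone of an earlier one. This is the geometry of polynuclear growth [19].

**Lemma 5.** *Suppose at most one insertion is long. For almost all times and positions, the following hold as $L\to\infty$.*

(i) *At each time the rescaled set of particles converges in probability, in Hausdorff distance, to the section of the union of the cones.*

(ii) *$\mathbb E[\varepsilon_1\cdots\varepsilon_n]$ tends to 1 if the insertions are spacelike, and to 0 otherwise.*

*Proof.* Exclude the null set on which a marked point lies on the boundary of an earlier cone. An insertion creates a particle at each of its marked points outside the earlier cones. Inside them it alters at most two cells, which does not affect a limit consisting of non-degenerate arcs. Part (i) follows from Lemma 4 by induction.

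Consider an insertion whose points lie outside all earlier cones. We claim that its sign is 1 with probability tending to one. For a short insertion this holds because the relevant cell is empty. For a long insertion, no particle has previously come next to either end of its arc, with probability tending to one. Otherwise Lemma 1 would leave a particle within $o(L)$ of that end at the next insertion time, contrary to (i). The earlier insertions are short and away from the ends. So the labels in the arc still sum to zero, and the sign is 1. This proves (ii) in the spacelike case.

Otherwise, let $i$ be the last insertion with a point inside an earlier cone. The later signs may be replaced by 1. Choose $h<1$ so small that $t_i-h>t_{i-1}$ and the position of this point is already inside that cone at time $t_i-h$. Condition on the history up to that time. The conditional mean of $\varepsilon_i$ is $k_{hL}(\zeta,\eta)$, and by (i) the supports of $\zeta$ and $\eta$ are $o(L)$ apart. Lemma 2 bounds it by $O(L^{-1/4})$. ∎

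Let $V_n(T)$ be the volume of spacelike sets of $n$ short insertions. Let $V_n'(T)$ be the corresponding volume with one long insertion added. Dominated convergence gives, at $z'=0$ and locally uniformly in $z$,

$$\mathcal A(T)\to\sum_n(-z)^nV_n(T),\qquad\partial_{z'}\mathcal A(T)\to-\sum_n(-z)^nV'_n(T).\tag{9}$$

To evaluate the volumes, order the marked points around the ring. By the triangle inequality they are spacelike exactly when successive increments obey $v|\Delta t|<\Delta y$, up to a null set. Both coordinates $(y\pm vt)/2$ then increase, and the Jacobian of these coordinates is $2/v$ per point. Chains of $n$ points between two simultaneous points a distance $\rho$ apart thus have volume
$$\Lambda_n(\rho)=\frac{(\rho^2/2v)^n}{(n!)^2}.$$
A spacelike set spans a time less than 1. So for $T\ge1$, translation invariance gives

$$V_n(T+1)-V_n(T)=\frac{\Lambda_{n-1}(1)}{n}\quad(n\ge1),$$
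$$V_n'(T+1)-V_n'(T)=\sum_{i=0}^n\Lambda_i(\rho)\Lambda_{n-i}(1-\rho).\tag{10}$$

### The two lowest levels

*Proof of Theorem 1(b),(c).* The operator $Q$ commutes with $U$ and has norm $O(1/L)$. By (G), $K+Q$ has two eigenvalues $\lambda_\pm$ near zero, one in each sector $U=\pm1$. They are analytic in $z,z'$, as are their spectral projections $P_\pm$. Since $\langle D_i|Q|D_i\rangle=0$ and $\langle D_2|Q|D_1\rangle=O(s)$, we have $\lambda_\pm=O(L^{-2})$. Also $a_\pm=\langle D_1|P_\pm|D_1\rangle\to1/2$.

A contour integral around the rest of the spectrum gives
$$s\mathcal A(T)=a_+e^{-TL\lambda_+}-a_-e^{-TL\lambda_-}+O(Le^{-\gamma TL}).$$
Fix $T\ge\max(1,1/\gamma)$, so that the remainder is $o(s)$. As $\mathcal A(T)$ is bounded by (8),
$$\ln(a_+/a_-)-TL(\lambda_+-\lambda_-)=2s\mathcal A(T)+o(s).$$
Subtracting the same relation at $T+1$ yields

$$\frac{L}{2s}(\lambda_+-\lambda_-)=\mathcal A(T)-\mathcal A(T+1)+o(1).\tag{11}$$

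The error is analytic and tends to zero locally uniformly in $z,z'$, so (11) may be differentiated.

At $z'=0$, equations (9) and (10) show that the right side tends to $z\,\Phi(\sqrt{2z/v})$. Both sides vanish at $z=0$, so the convergence survives division by $z$. Since $\lambda_+-\lambda_-=4(E_+-E_-)$, this is the formula in (b).

The zeros of $\Phi(\sqrt{2z/v})$ are simple and positive. By Hurwitz's theorem each attracts exactly one zero of the splitting, and in a bounded region there are no others apart from $z=0$. These zeros are real because non-real zeros occur in conjugate pairs. This locates the crossings.

By (3) and first order perturbation theory, the $z'$ derivative of the left side of (11) is
$$\frac{2(-1)^r}{3s}\,[C_+(r)-C_-(r)].$$
By (9) and (10), the derivative of the right side tends to
$$\sum_n(-z)^n\Lambda_n(\rho)\;\sum_n(-z)^n\Lambda_n(1-\rho)=\mathcal J_0(qN\rho)\,\mathcal J_0(qN(1-\rho)).$$
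This proves (c). The convergence is uniform in $r$ because the subsequence was arbitrary. ∎

## 6 The infinite chain

We now prove Theorem 2. We may assume that $\delta r^2$ converges. By (2), the infinite chain can be replaced by a ring with $N\approx r^{3/2}$, at a cost $o(2^{-r})$.

### Localising the perturbation

We use quasi-adiabatic continuation with a Gaussian filter, as in [20]. Write $\sum_xS_{x-1}\cdot S_{x+1}=V_{\rm in}+V_{\rm out}$, where $V_{\rm in}$ contains the terms with $|x|\le Br$ and $B$ is a large constant. For $0\le\theta\le1$ put
$$H_\theta=H(0)+\delta V_{\rm in}+\theta\delta V_{\rm out}.$$
The perturbation has norm $O(r^{-1/2})$. For large $r$ the two lowest levels are therefore within $\gamma/4$ of each other and at least $3\gamma/4$ below the rest.

The reflection $x\mapsto-x$ commutes with $H_\theta$ and exchanges $D_1$ and $D_2$. We define $\Omega_\pm$ and $\Omega$ for each $\theta$ using reflection parity in place of $U$. At $\theta=1$ this agrees with the earlier definition. By parity and reality, $\partial_\theta\Omega_\pm$ is orthogonal to both low states.

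Let $\phi(t)=e^{-t^2/M}\sin(\gamma t/2)/(\pi t)$, and put
$$\widetilde V=\int dt\,\phi(t)\int_0^tdt'\,e^{it'H_\theta}V_{\rm out}e^{-it'H_\theta}.$$
Between levels differing by $E$, the matrix elements of $i\widetilde V$ are those of $V_{\rm out}$ multiplied by $[\hat\phi(E)-\hat\phi(0)]/E$. Here $\hat\phi$ is the indicator function of $[-\gamma/2,\gamma/2]$ convolved with a Gaussian of variance $2/M$. Up to $O(e^{-cM})$, the multiplier is thus 0 for $|E|\le\gamma/4$ and $-1/E$ for $E\ge3\gamma/4$. Comparison with first order perturbation theory gives
$$\partial_\theta\Omega=i\delta\widetilde V\Omega+O(e^{-cM}).$$

Take $M$ to be a small fixed multiple of $Br$. The Lieb–Robinson bound [21] for $|t|\le M$, and the Gaussian factor for $|t|>M$, give $\|[\Pi_r,\widetilde V]\|\le CNe^{-cBr}$, with $c$ independent of $B$. For large $B$, the expectation of $\Pi_r$ therefore changes by $o(2^{-r})$ between $\theta=1$ and $\theta=0$.

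### Evaluating the correlation function

Set $\theta=0$, $Q=4\delta V_{\rm in}$ and $\psi=e^{-t(K+Q)}D_1$, where $t=Tr$ with $T\ge\max(1,1/\gamma)$. As in (8), the coefficients of $\psi$ have bounded absolute sum, and the same holds at time $2t$. As in section 5, the two low eigenvalues of $K+Q$ are $O(r^{-2})$. Hence
$$\psi=c_+\Omega_++c_-\Omega_-+O(e^{-r}),\qquad c_\pm\to1/\sqrt2,$$
$$c_+^2-c_-^2=\langle D_2|e^{-2t(K+Q)}|D_1\rangle+O(e^{-r})=O(s)+O(e^{-r}).$$
So $\psi$ equals $\Omega$ times a scalar tending to 1, up to an error $O(e^{-r})$. It suffices to evaluate $\langle\psi|\Pi_r|\psi\rangle$.

The singlet projector on an even bond is $\frac14\sum_{a\in G}u_{2j}^a$. Thus $\Pi_r$ averages over the $4^\ell$ configurations having given labels $\xi$ outside the cells $1,\dots,\ell+1$. If $\bar\psi(\xi)$ is the sum of the coefficients of $\psi$ over these configurations, then

$$2^r\langle\psi|\Pi_r|\psi\rangle=\sum_\xi\bar\psi(\xi)^2.\tag{12}$$

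By finite speed, each order of the Dyson series may be computed, with error $o(1)$, on a ring of $L'$ cells, where $L'$ is a large fixed multiple of $\ell$. Lemma 5 applies on this ring. Put $z=6\delta L'^2$ and $\rho=\ell/L'$.

In the limit, $\bar\psi(0)$ receives contributions only from spacelike insertions whose cones end in arcs $[\alpha_i,\beta_i]\subset[0,\rho]$. Such insertions are spacelike exactly when no arc contains another, so the $\alpha_i$ and the $\beta_i$ occur in the same order. Since $\alpha_i<\beta_i$, the number of possible interleavings is the Catalan number $(2n)!/[n!(n+1)!]$. Each has volume $\rho^{2n}/(2n)!$, and $dy\,dt=d\alpha\,d\beta/2v$. Therefore
$$\bar\psi(0)=\sum_n\frac{(-z\rho^2/2v)^n}{n!\,(n+1)!}+o(1)=\Phi(qr)+o(1).$$

It remains to discard the terms $\xi\neq0$ in (12). Since $\sum_\xi|\bar\psi(\xi)|$ is bounded, we need only show that $\max_{\xi\ne0}|\bar\psi(\xi)|\to0$. By dominated convergence it is enough to show, for almost every fixed set of insertions, that the largest probability of a pattern $\xi\ne0$ tends to zero.

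If all cones end inside $(0,\rho)$, this follows from Lemma 5(i). Otherwise, choose $n'$ consecutive cells at a position outside $[0,\rho]$ and interior to a final arc. Every non-trivial character of their labels has the form $X(\zeta,\cdot)$, with $\zeta\ne0$ supported on or next to these cells. Conditioning a short time earlier, as in Lemma 5, we see from Lemma 2 that its mean tends to zero. These labels are thus asymptotically uniform, and every pattern has probability at most $4^{-n'}+o(1)$. As $n'$ is arbitrary, Theorem 2 follows. ∎

## 7 Possible extensions

Apart from Theorem 1(a), the results concern lengths of order $|\delta|^{-1/2}$ as $\delta\to0$. This range contains any fixed number of oscillations. We have not proved that the oscillations continue to infinite distance at a fixed $\delta>0$.

The two-spin function has been obtained only in the combination $C_+-C_-$ on a ring. Its infinite chain counterpart, which was used to define the disorder point in [2, 4], appears to involve two interacting domain walls, and its scaling form remains open. The exact value of $v$ is also unknown. By Theorem 1(b) it could be measured from the first level crossing beyond the MG point on rings of increasing length.
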